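\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tq}{\tilde{q}}

\begin{document}

\title{Anomalous exponents at the phase transition in a model of
adsorption and desorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusing, coagulating particles that gain and lose monomers have a
transition between a bounded and a growing phase. The closed forms
proposed for its exponents rest on an assumption of monotonicity in the
dimension $d$. For mass independent diffusion, a renormalization group is
constructed and the assumption is found to fail. The exponents are
calculated to first order in $2-d$, and the powers of the logarithmic
corrections in two dimensions are obtained exactly. For a diffusion rate
$m^{-\mu}$, the crossover exponent above two dimensions is determined for
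all $0<\mu<2$. A scaling argument gives bounds in one dimension that
exclude the earlier formulas when $0<\mu<1/2$.
\end{abstract}
\maketitle

\section{\label{sec1} Introduction}

Clusters that move, merge and exchange monomers with their surroundings
occur in many settings. Islands on a substrate in the early stages of film
growth are one example \cite{epitaxy}, and droplets in an aerosol are
another \cite{fried}. The same rules, without loss of monomers, describe
drainage networks \cite{scheidegger}.

The In-Out model of Majumdar, Krishnamurthy and Barma \cite{mkb} keeps only
these ingredients. As adsorption is increased relative to desorption, its
mean mass stops saturating and begins to grow without bound. The
transition was studied in Ref.~\cite{mkb} by mean field theory and by
simulations in one dimension. Rajesh \cite{rajesh} allowed the diffusion
rate to vary with mass as $m^{-\mu}$ and proposed exponents for all $d$, on
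the assumption that they are monotonic in $d$. That paper left open a
derivation without the assumption, the logarithmic corrections in $d=2$,
the crossover exponent for general $\mu$, and the origin of a jump in the
exponents at $\mu=0$. Later work related the critical two point function to
the same exponents \cite{crz10} and proved that the transition exists in
every dimension \cite{crtz}. The formulas of Ref.~\cite{rajesh} appear to
have remained the only analytical prediction for the exponents below two
dimensions. In this paper the four open questions are taken up, and those
formulas are found not to be exact.

Aggregation without desorption has been treated by the renormalization
group in Refs.~\cite{zab,crz06}, which are the starting point here. In that
problem each Laplace mode of the mass distribution obeys the closed
equation of the reaction $A+A\to A$, and only the reaction rate is
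renormalized \cite{peliti}. Desorption couples all the modes. The coupling
is handled below by an analyticity condition borrowed from queueing theory
\cite{takacs}, and it produces a new anomalous dimension.

Section~\ref{sec2} defines the model and states the old and new results.
A Langevin equation for $\mu=0$ is set up in Sec.~\ref{sec3} and
renormalized in Sec.~\ref{sec4}. The case $\mu>0$ is treated above two
dimensions in Sec.~\ref{sec5}, and below two dimensions in
Sec.~\ref{sec6}. Related models are discussed in Sec.~\ref{sec7}, and
Sec.~\ref{sec8} concludes. Supporting calculations are collected in the
appendices.

\section{\label{sec2} Model and Results}

\subsection{Definition}

Every site of a $d$ dimensional hypercubic lattice carries an integer mass
$m\geq 0$, initially zero. The mass at a site increases by one at rate $q$.
A nonzero mass decreases by one at rate $p$, and hops at rate $m^{-\mu}$ to
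a random neighbor, where it is added to the mass already present. The
single site distribution is denoted by $P(m,t)$, the critical adsorption
rate by $q_c(p)$, and the distance from it by $\tq=q-q_c$.

\subsection{Review of earlier results}

The exponents are defined by the scaling form \cite{mkb}
\be
P(m,t)\sim m^{-\tau_c}\,Y_\pm\!\left(m|\tq|^\phi,\,m/t^\alpha\right).
\label{scaling}
\ee
Thus the crossover mass is $m^*\sim|\tq|^{-\phi}$, and the largest typical
mass at $q_c$ is $M_t\sim t^\alpha$. The growth velocity
$F=d\langle m\rangle/dt$ behaves as $\tq^{\,\theta}$ above $q_c$, and
$\langle m^2\rangle\sim t^\beta$ at $q_c$. These exponents obey
\cite{mkb,rajesh}
\be
\theta=\phi\left(\frac1\alpha-2+\tau_c\right),\qquad
\beta=\alpha(3-\tau_c),\qquad
\tau_c=1+\frac d2\left(\frac1\alpha-\mu\right),
\label{relations}
\ee
where $d$ is replaced by $2$ above two dimensions. In mean field theory
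$(\tau_c,\alpha,\phi)=(5/2,2/3,1)$ for $\mu=0$, while $\tau_c=2-\mu/2$ and
$\alpha=2/(2+\mu)$ for $0<\mu<2$. The proposal of Ref.~\cite{rajesh} for
$d\leq2$ is
\begin{align}
\tau_c&=\frac{d^2+6d+4}{2(d+2)},\quad \alpha=\frac{d+2}{d+4},\quad \phi=1,
&&\mu=0, \label{old0}\\
\tau_c&=\frac{(3-\mu)d+2}{d+2},\quad \alpha=\frac{d+2}{\mu d+4},
&&0<\mu<2. \label{oldmu}
\end{align}
For $\mu=1$, Eq.~(\ref{oldmu}) and $\phi=(d+2)/2$ were derived there from
the two point function, without using monotonicity. For other $\mu>0$,
$\phi$ was not found even in mean field theory. Simulations for $d=1$ and
$\mu=0$ give $\tau_c\approx1.83$ and $\phi\approx1.01$ \cite{mkb}.

\subsection{Summary of results}

(i) For $\mu=0$ and $d=2$, the critical point has
\be
P(m)\sim\frac{(\ln m)^{1/2}}{m^{5/2}},\qquad
M_t\sim\frac{t^{2/3}}{(\ln t)^{1/3}},\qquad
\langle m^2\rangle\sim(t\ln t)^{1/3},
\label{log1}
\ee
and near it
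\be
m^*\sim|\tq|^{-1}\big|\ln|\tq|\big|^{-\sqrt3/\pi},\qquad
F\sim\tq^{\,2}\,|\ln\tq|^{2\sqrt3/\pi}.
\label{log2}
\ee
The powers of the logarithms receive no corrections from higher orders.

(ii) For $\mu=0$ and $d=2-\epsilon$, the exponents to first order in
$\epsilon$ are
\be
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 & \text{this paper} & \text{Eq.~(\ref{old0})}\\ \hline
\tau_c & \frac52-\frac38\epsilon & \frac52-\frac58\epsilon\\
\alpha & \frac23-\frac16\epsilon & \frac23-\frac1{18}\epsilon\\
\phi & 1-\frac{3\sqrt3}{4\pi}\epsilon & 1\\
\theta & 2-\frac{3\sqrt3}{2\pi}\epsilon & 2-\frac12\epsilon\\
\beta & \frac13+\frac16\epsilon & \frac13+\frac7{18}\epsilon
\end{array}
\label{eps}
\ee

(iii) For $d>2$ and $0<\mu<2$, $\phi=1/y_1$, where $y_1$ is the unique root
between $\mu/2$ and $1-\mu/2$ of
\be
\frac{\Gamma(y-1+\mu/2)}{\Gamma(y-1-\mu/2)}
=\frac{\Gamma(2+\mu/2)}{\Gamma(2-\mu/2)}.
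\label{root}
\ee
At $\mu=1$ the root is understood as a limit.

(iv) For $0<d<2$ and $0<\mu<2$,
\be
\frac1{1+\mu}\leq\alpha\leq1,\qquad
1+\frac d2(1-\mu)\leq\tau_c\leq1+\frac d2 .
\label{bounds}
\ee
Equation~(\ref{oldmu}) violates these bounds when $\mu<1-d/2$. In one
dimension, $\tau_c$ tends to $3/2$ as $\mu\to0^+$, and not to $5/3$.

These results are derived by the usual methods of statistical physics and
are not mathematical theorems. Results (i) and (ii) use the perturbative
renormalization group. Result (iii) is a stability analysis of the critical
solution, with the usual assumption that the relevant scaling field is
linear in $\tq$. Result (iv) is a scaling argument. It assumes
Eq.~(\ref{scaling}) and that one nonuniversal constant, identified in
Sec.~\ref{sec6}, is not zero.

\section{\label{sec3} Langevin equation for $\mu=0$}

In this section the model is written in a form suited to perturbation
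theory. Let several particles share a site, each losing a monomer at rate
$p$ and each pair merging at rate $\lambda$. The In-Out model is the limit
$\lambda\to\infty$. The master equation is equivalent to the It\^o equation
\be
(\partial_t-D\nabla^2)n_m=\frac\lambda2\sum_{m'=1}^{m-1}n_{m'}n_{m-m'}
-\lambda Nn_m+q\delta_{m,1}+p(n_{m+1}-n_m)+i\sqrt\lambda\,n_m\xi .
\label{sse}
\ee
Here $D=1/(2d)$, $N=\sum_{m\geq1}n_m$, $\langle n_m\rangle=P(m)$, and
$\xi({\bf x},t)$ is a unit white noise common to all $m$. For $p=0$ this is
the stochastic Smoluchowski equation \cite{zab,crz06}. Desorption acts on
one particle at a time, so it adds a linear term and no noise.

Define $G(s)=\sum_m[1-(1+s)^{-m}]n_m$. Summing Eq.~(\ref{sse}) gives
\be
(\partial_t-D\nabla^2)G=-\frac\lambda2G^2+ps(G-N)+\frac{qs}{1+s}
+i\sqrt\lambda\,G\xi .
\ee
On completing the square with $g=G-ps/\lambda$, this becomes
\be
(\partial_t-D\nabla^2)g=-\frac\lambda2g^2+sj+\frac r2s^2
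+\frac\sigma2\frac{s^3}{1+s}+i\sqrt\lambda\,g\xi ,
\label{lang}
\ee
where
\be
r=\frac{p^2}\lambda-2q,\qquad \sigma=2q,\qquad
j=q-pN+\frac{ip}{\sqrt\lambda}\,\xi .
\ee
The field $j({\bf x},t)$ is independent of $s$, and $\langle j\rangle=F$.
It couples all values of $s$, but it need not be computed from its
definition. The function $g$ must be analytic for $|1+s|>1$, and this fixes
$j$ order by order.

Large masses correspond to $s\ll1$. The factor $1/(1+s)$ then acts only as
a cutoff and will be dropped. In the steady state, the average of
Eq.~(\ref{lang}) is
\be
\lambda\langle g^2\rangle=2Fs+rs^2+\sigma s^3 .
\label{steady}
\ee
Let $g_0$ be the solution without noise. It is negative at large $s$. For
$r\geq0$, $F=0$ and $g_0=-s\sqrt{(r+\sigma s)/\lambda}$. For $r<0$, $F>0$
and $g_0$ is positive at small $s$. It therefore has a zero, which by
analyticity must be a double root of the cubic in Eq.~(\ref{steady}). Hence
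\be
P(m)\big|_{r=0}\simeq\frac3{4\sqrt\pi}\sqrt{\frac\sigma\lambda}\,m^{-5/2},
\qquad m^*\sim\frac\sigma{|r|},\qquad
F\big|_{r<0}=\frac{r^2}{8\sigma}.
\label{tree}
\ee
At $r=0$, masses of order $m$ relax in a time $t\sim|\lambda g_0(1/m)|^{-1}$,
that is,
\be
m^3\sim\lambda\sigma t^2 .
\label{match}
\ee
These relations reproduce the mean field exponents of Ref.~\cite{mkb}.

\section{\label{sec4} Exponents for $\mu=0$}

\subsection{One loop correction}

Let $g_1$ and $j_1$ be the terms of first order in $\xi$. In Fourier space,
with $\Omega=-i\omega+Dk^2$,
\be
[\Omega+\lambda g_0(s)]\,g_1=sj_1+i\sqrt\lambda\,g_0(s)\,\xi .
\label{linear}
\ee
In terms of $z=1/(1+s)$, the bracket vanishes when
\be
(\Omega+p+\lambda N)z=p+\lambda\sum_{m\geq1}P(m)z^{m+1},
\ee
where $N$ and $P$ take their mean field values. If ${\rm Re}\,\Omega>0$, the
left side has the larger modulus on $|z|=1$. By Rouch\'e's theorem there is
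exactly one root in $|z|<1$. Call the corresponding value $s_\Omega$, so
that $\lambda g_0(s_\Omega)=-\Omega$. Since $g_1$ can have no pole there,
the right side of Eq.~(\ref{linear}) must vanish at $s_\Omega$. This
determines $j_1$, and
\be
g_1=\frac{i\xi}{\sqrt\lambda}\,\hat R(s,\Omega),\qquad
\hat R=\frac{\lambda g_0(s)+s\Omega/s_\Omega}{\Omega+\lambda g_0(s)} .
\label{response}
\ee
Higher orders obey the same linear equation with known sources, and are
fixed by the same root.

Write $\hat R=\int_0^\infty e^{-\Omega t}R(s,t)\,dt$. To one loop,
$\langle g^2\rangle=\langle g\rangle^2+\langle g_1^2\rangle$, and
Eq.~(\ref{steady}) becomes
\be
\lambda\langle g\rangle^2=2Fs+rs^2+\sigma s^3
+\int_0^\infty dt\,\Pi(t)R(s,t)^2 .
\label{loop}
\ee
Here $\Pi(t)$ is the probability that two independent walkers that start
together are together at time $t$. For $t\gg1$,
\be
\Pi(t)\simeq\int\frac{d^dk}{(2\pi)^d}\,e^{-2Dk^2t}=(8\pi Dt)^{-d/2}.
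\ee
The integral in Eq.~(\ref{loop}) converges at large $t$ even at $r=0$,
where $R\sim t^{-4/3}$. Logarithms in $d=2$ can therefore come only from
times between the microscopic time and the relaxation time. In this range
$R$ is given by the expansion of $\hat R$ at large $\Omega$.

The root obeys $\Omega^2=\lambda(\sigma s_\Omega^3+rs_\Omega^2+2Fs_\Omega)$.
With $A=(\lambda\sigma)^{1/3}$, it follows that
$s_\Omega=\Omega^{2/3}/A-r/(3\sigma)+O(\Omega^{-2/3})$. Substituting in
Eq.~(\ref{response}),
\be
\hat R=\frac{sA}{\Omega^{2/3}}+\frac{\lambda g_0}\Omega
+\frac{srA^2}{3\sigma\,\Omega^{4/3}}+O(\Omega^{-5/3}).
\ee
Inverting term by term and using $3\Gamma(4/3)=\Gamma(1/3)$,
\be
R=\frac{sA}{\Gamma(2/3)}\,t^{-1/3}+\lambda g_0
+\frac{srA^2}{\sigma\Gamma(1/3)}\,t^{1/3}+O(t^{2/3}).
\ee
Therefore
\be
R^2=\frac{A^2s^2}{\Gamma(2/3)^2}\,t^{-2/3}
+\frac{2A\lambda\,sg_0}{\Gamma(2/3)}\,t^{-1/3}
+\lambda\left(\lambda g_0^2+\kappa\,rs^2\right)+O(t^{1/3}),
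\label{R2}
\ee
where
\be
\kappa=\frac2{\Gamma(1/3)\Gamma(2/3)}=\frac{\sqrt3}\pi .
\ee

\subsection{Flow equations}

Each term of Eq.~(\ref{R2}) can be absorbed into the parameters of
Eq.~(\ref{loop}). The first adds a constant to $r$, and so moves the
critical point. From now on $r$ is measured from its critical value, and is
initially proportional to $-\tq$. The second term is removed by adding a
multiple of $s$ to $g$, which does not affect the tail of $P(m)$. The third
term gives a logarithm in $d=2$. Because $F$ is the physical growth rate of
the mass, it is not renormalized, and the term in $g_0^2$ must be assigned
to $\lambda$. An interval $dt$ thus contributes
\be
d\lambda=-\lambda^2\Pi\,dt,\qquad dr=\kappa\lambda r\,\Pi\,dt,\qquad
d\sigma=0 .
\ee
Power counting shows that no further parameters are needed at higher orders
(Appendix~\ref{appA}). In terms of the dimensionless coupling
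$w=\lambda t\,\Pi(t)$,
\be
\frac{dw}{d\ln t}=\frac\epsilon2w-w^2,\qquad
\frac{d\ln|r|}{d\ln t}=\kappa w+O(w^2),\qquad
\frac{d\ln\sigma}{d\ln t}=O(w^2).
\label{flow}
\ee
The first equation agrees with the known flow for $A+A\to A$, which has no
higher order terms \cite{peliti}. The flow is stopped at the time given by
Eq.~(\ref{match}). No large logarithm is then left, and Eq.~(\ref{tree})
holds with the running parameters, up to relative corrections of order $w$.

The limit $\lambda\to\infty$ does not take the model out of the
perturbative regime when $p$ is small. Desorption is negligible for
$t\ll1/p$, and by then the exact flow has made $w$ small for $d$ near $2$.
For larger $p$ the exponents are taken, as usual, to be universal along the
critical line.

\subsection{Two dimensions}

For $\epsilon=0$, Eq.~(\ref{flow}) gives $w\simeq1/\ln t$. Since
$\int w^2\,d\ln t$ converges, higher orders change only amplitudes. Thus
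\be
\lambda\simeq\frac{2\pi}{\ln t},\qquad
r\propto-\tq\,(\ln t)^\kappa,\qquad \sigma\to\sigma_\infty ,
\ee
with $\sigma_\infty$ a nonuniversal constant. By Eq.~(\ref{match}),
$\ln t\simeq\frac32\ln m$ and $M_t^3\sim t^2/\ln t$. The critical
distribution in Eq.~(\ref{tree}) becomes
\be
P(m)\simeq\frac{3\sqrt{3\sigma_\infty}}{8\pi}\,
\frac{(\ln m)^{1/2}}{m^{5/2}} .
\ee
Together with $\langle m^2\rangle\sim M_t^3P(M_t)$, this gives
Eq.~(\ref{log1}). Away from $q_c$ the flow stops at $m=m^*$, where
$\ln t\simeq\frac32|\ln|\tq||$. Then $m^*\sim\sigma/|r|$ and
$F=r^2/(8\sigma)$ give Eq.~(\ref{log2}).

Replacing $\lambda$ by a diffusion limited rate in the mean field equations
for $g$ would not produce the power $\sqrt3/\pi$. It comes from the pole
condition in Eq.~(\ref{response}), that is, from the constraint that masses
cannot become negative.

\subsection{\label{sec4d} Below two dimensions}

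For $\epsilon>0$, $w$ tends to $\epsilon/2$. Then
$\lambda\sim t^{-\epsilon/2}$, $|r|\sim|\tq|\,t^{\eta_r}$ and
$\sigma\sim t^{\eta_\sigma}$, with
\be
\eta_r=\frac{\kappa\epsilon}2+O(\epsilon^2),\qquad
\eta_\sigma=O(\epsilon^2).
\ee
Equation~(\ref{match}) and $m^*\sim\sigma/|r|$ give
\be
\alpha=\frac13\left(2-\frac\epsilon2+\eta_\sigma\right),\qquad
\frac1\phi=1+\frac{\eta_r-\eta_\sigma}\alpha .
\ee
Equations~(\ref{tree}) and (\ref{match}) also give
$mP(m)\sim1/(\lambda t)\sim t^{-d/2}$. This is the last relation in
Eq.~(\ref{relations}), which is thereby recovered independently. Expanding
in $\epsilon$ yields Eq.~(\ref{eps}).

The exponent $\phi$ equals $1$ both in $d=0$ \cite{rajesh} and in $d=2$,
but it is less than $1$ just below $d=2$. It is therefore not monotonic,
and Eq.~(\ref{old0}) does not hold as a formula in $d$.

At $\epsilon=1$ the first order terms give $\tau_c\approx2.1$ and
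$\phi\approx0.6$, far from the simulations. The expansion thus neither
confirms nor excludes the particular value $\tau_c=11/6$ in one dimension.
A heuristic estimate in Appendix~\ref{appC} indicates how the slopes in
Eq.~(\ref{eps}) can be compatible with the measured values.

\section{\label{sec5} The exponent $\phi$ for $\mu>0$ and $d>2$}

In this section $\phi$ is found from mean field theory, which applies above
two dimensions \cite{rajesh}. Let $a=\mu/2$, and define
\be
G(s)=\sum_{m\geq1}[1-(1+s)^{-m}]P(m),\qquad
H(s)=\sum_{m\geq1}[1-(1+s)^{-m}]\,m^{-\mu}P(m).
\ee
When neighboring masses are treated as independent, the master equation is
\be
\partial_tG=-GH+\frac{qs}{1+s}(1-G)-ps\,[1-P(0)-G].
\ee
In the steady state with $q\leq q_c$, mass balance gives $1-P(0)=q/p$, and
so
\be
G(s)K(s)=\frac{qs^2}{1+s},\qquad K=ps-\frac{qs}{1+s}-H .
\label{GK}
\ee

A term $m^{-1-\nu}$ in $P(m)$ contributes $-\Gamma(-\nu)s^\nu$ to $G$ and
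$\Gamma(-\nu-\mu)s^{\nu+\mu}$ to $K$. At $q_c$ the term of $K$ linear in $s$
vanishes, and $P(m)\simeq Cm^{a-2}$ \cite{rajesh}. Hence
\be
G_c\simeq-C\,\Gamma(a-1)\,s^{1-a},\qquad
K_c\simeq C\,\Gamma(-a-1)\,s^{1+a},
\ee
and Eq.~(\ref{GK}) fixes the amplitude,
\be
C^2=\frac{q_c}\pi\,a(1-a^2)\sin\pi a .
\label{amp}
\ee

Now perturb this solution to $P(m)=Cm^{a-2}(1+c\,m^y)$. To first order in
$c$, Eq.~(\ref{GK}) requires $\delta G/G_c+\delta K/K_c=0$, or
\be
\frac{\Gamma(y+a-1)}{\Gamma(a-1)}+\frac{\Gamma(y-a-1)}{\Gamma(-a-1)}=0 .
\ee
Since $-\Gamma(a-1)/\Gamma(-a-1)=\Gamma(2+a)/\Gamma(2-a)$, this is
Eq.~(\ref{root}). It is proved in Appendix~\ref{appB} that all its roots
are real and that exactly two are positive. One is $y=3$. The other, $y_1$,
lies between $a$ and $1-a$.

Two growing modes are what the problem requires. Given $q$ and the number
$h_0=\sum_{m\geq1}m^{-\mu}P(m)$, the steady state equations determine
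$P(m+1)$ recursively from smaller masses. The amplitudes $c_1$ and $c_2$ of
the modes $y_1$ and $3$ are therefore functions of the two parameters $q$
and $h_0$, and both vanish at the critical point. For $q<q_c$, the condition
that $P(m)$ decay fixes $h_0$ and leaves a one parameter family of
solutions.

At small $s$, Eq.~(\ref{GK}) is invariant under
$P(m)\to\Lambda^{2-a}P(\Lambda m)$. Along the family, therefore,
\be
c_1=k_1(m^*)^{-y_1},\qquad c_2=k_2(m^*)^{-3},
\ee
with constants $k_1$ and $k_2$. It is shown in Appendix~\ref{appB} that
$k_1\neq0$. Near the critical point $\tq$ is a linear combination of $c_1$
and $c_2$, in which $c_1$ dominates. Thus
\be
\phi=1/y_1,\qquad \langle m\rangle\sim|\tq|^{-\mu\phi/2}.
\ee
For $\mu<1$, where the growing phase has a steady power law \cite{rajesh},
Eq.~(\ref{relations}) gives $\theta=\phi$.

As $\mu\to1$, the interval containing $y_1$ shrinks to the point $1/2$. This
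gives $\phi=2$, the value obtained from the moment equations in
Ref.~\cite{rajesh}. Other values are $\phi\approx1.87$ at $\mu=1/2$ and
$\phi\approx2.38$ at $\mu=3/2$. As $\mu\to0^+$, Eq.~(\ref{root}) reduces to
$\psi(y-1)=\psi(2)$, where $\psi$ is the digamma function. Then
$\phi\approx1.84$, whereas $\phi=1$ at $\mu=0$.

\section{\label{sec6} Bounds for $\mu>0$ and $d<2$}

In this section Eq.~(\ref{bounds}) is obtained by a scaling argument at
$q=q_c$. By Eq.~(\ref{scaling}), masses of order $M$ evolve on a time scale
$t_M\sim M^{1+b}$, where $b=1/\alpha-1$. It has to be shown that
$0\leq b\leq\mu$. The bounds on $\tau_c$ then follow from
Eq.~(\ref{relations}).

The flux of mass through the scale $M$ is $J\sim M^{2-\tau_c}/t_M$.
Aggregation conserves mass, so $J$ varies with $M$ only through net
desorption from particles of that size:
\be
\frac{dJ}{d\ln M}\sim-M^{1-\tau_c}\sim-M^bJ .
\ee
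If $b$ were negative, $J$ would have a nonzero limit at large $M$, and the
system would be in the growing phase. Hence $b\geq0$.

Next consider a particle of large mass $M$. To lighter particles it is a
perfect sink, and they sense its mass only through its hopping rate
$h=M^{-\mu}$. Its mean rate of growth is
\be
v(M)=q-p+\int_1^M\frac{dm}m\,u(m,h),
\label{drift}
\ee
where $u(m,h)$ is the mass it absorbs per unit time and per unit interval
of $\ln m$. A sink captures about one particle of order $m$ in a time
$t_m$. For $m\gg1$, therefore, $u=m^{-b}f(hm^\mu)$, where the argument of
$f$ is the ratio of the two hopping rates. Rare hops contribute additively,
so $f(x)=f(0)+O(x)$.

Suppose that $b>\mu$. Then $\int u(m,0)\,dm/m$ and
$v_1=\int\partial_hu(m,0)\,dm/m$ both converge at large $m$, and
Eq.~(\ref{drift}) has the expansion
\be
v(M)=v_0+v_1M^{-\mu}+o(M^{-\mu}).
\label{v1}
\ee
Scaling allows $M$ to change only by $O(M)$ in the time $t_M$. It thus
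requires $v(M)=O(M^{-b})$, and hence $v_0=v_1=0$. Tuning $q$ to $q_c$
satisfies only the first of these conditions. The constant $v_1$ is the
extra mass collected in one hop. It is nonuniversal, and no symmetry makes
it vanish. It is expected to be positive, because a hop moves the sink away
from the center of the region it has depleted. With the assumption
$v_1\neq0$, it follows that $b\leq\mu$.

The two solved cases satisfy the bounds: $b=\mu/2$ in mean field theory,
and $b=2/(d+2)$ for $\mu=1$. Equation~(\ref{oldmu}) gives
$b=(\mu d+2-d)/(d+2)$, which exceeds $\mu$ when $\mu<1-d/2$. That formula
interpolates from $d=0$, where there is no hopping and $v_1$ is absent.

For $d=1$ and $\mu=0.25$, Ref.~\cite{rajesh} reports $\tau_c=1.58\pm0.04$,
two error bars above the bound $3/2$. A fit at moderate masses should be
biased toward the larger $\mu=0$ exponent, but this explanation has not
been tested.

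Equation~(\ref{v1}) also accounts for the jump at $\mu=0$. There the hopping
contribution is a constant, which is absorbed into $q_c$. For small $\mu>0$
it changes by $O(\mu)$ per unit of $\ln M$, and no choice of $q$ cancels it
at all masses. It overtakes the critical drift $M^{-b_0}$ of the $\mu=0$
model at a mass $M_\times\sim\mu^{-1/b_0}$. Thus the limits $\mu\to0$ and
$m\to\infty$ do not commute. In mean field theory $b_0=1/2$. This agrees
with Eq.~(\ref{amp}), by which the tail at small $\mu$ is of order
$\mu m^{-2}$ and exceeds $m^{-5/2}$ only beyond $m\sim\mu^{-2}$.

\section{\label{sec7} Connection to related models}

In the charge model, units of both signs are injected at equal rates
\cite{takayasu,MS}. Its exponents for $\mu>0$ are those of
Eq.~(\ref{oldmu}), which suggested that the two models behave alike
\cite{rajesh}. The symmetry $m\to-m$ of the charge model forces $v_0=v_1=0$,
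so the argument of Sec.~\ref{sec6} places no restriction on it. The In-Out
model lacks this symmetry. By Eq.~(\ref{bounds}), the two belong to
different universality classes at least for $0<\mu<1-d/2$.

For $\mu=0$, the trajectories of the coalescing walkers form trees in space
and time. If adsorbed monomers are viewed as cars and desorption attempts
as parking spots, the mass at a site is the flux of cars that have not
parked. This parking problem has been solved on critical branching trees
\cite{parking}, which play the role of mean field theory.
Section~\ref{sec4} describes how the transition changes when the branches
are correlated by recurrent diffusion.

Long range hopping provides a way to realize small $\epsilon$ on an
ordinary lattice \cite{levy}. In one dimension, hops of length $x$ with
probability $\propto|x|^{-1-\zeta}$ give $\Pi\sim t^{-1/\zeta}$. The
dimension enters Eq.~(\ref{loop}) only through $\Pi$. Hence Eq.~(\ref{eps})
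applies with $\epsilon=2(1-1/\zeta)$, and Eqs.~(\ref{log1}) and
(\ref{log2}) apply at $\zeta=1$.

\section{\label{sec8} Summary and conclusions}

A renormalization group for the In-Out model was obtained by fixing the
local net input through analyticity in the Laplace variable. The distance
from the critical point acquires an anomalous dimension proportional to
$\sqrt3/\pi$. This determines the logarithmic corrections in two dimensions
and shows that the exponents are not all monotonic in $d$. For mass
dependent diffusion, $\phi$ was found above two dimensions for all
$0<\mu<2$. The jump at $\mu=0$ was traced to the mass that a heavy particle
gains by hopping, and the same effect bounds $\tau_c$ below two dimensions.

Some problems are left open. The exact exponents in one dimension have not
been obtained for $\mu=0$, and for general $\mu>0$ they have only been
bounded. A two loop calculation of $\eta_r$ and $\eta_\sigma$ would be the
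next step. For $\mu>0$ the linearized equation is not diagonal in $s$, so
the logarithmic corrections in that case need a different method.

\appendix

\section{\label{appA} Power counting}

In this appendix, the terms that renormalization can add to
Eq.~(\ref{lang}) are listed. In $d=2$, assign weight $1$ to $s$ and $r$,
weight $3/2$ to $g$, $\xi$, $\partial_t$ and $\nabla^2$, and weight $2$ to
$j$. Every term of the scaling equation then has weight $3$, and terms of
higher weight are irrelevant.

A fast fluctuation depends on the slow fields through $g(s)$ and, by the
pole condition, through $g(s')$ at $s'\sim s_\Omega\gg s$. At such $s'$ the
scaling equation can be solved by iteration,
\be
\lambda g(s')=-\sqrt{\lambda\sigma}\,s'^{3/2}
\left(1+\frac r{2\sigma s'}\right)+i\sqrt\lambda\,\xi+O(s'^{-1/2}),
\ee
with coefficients that are polynomials in $r$, $j$, $\xi$ and their
derivatives. The generated terms are therefore polynomials in these
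quantities and in $s$ and $g(s)$, and they vanish when $s=g=0$. Those of
weight at most $3$ fall into four classes.

(a) Terms with no explicit factor of $s$. These survive as $s\to0$, where
$g$ is the density of infinitely heavy particles. Such particles never
disappear by desorption and are unaffected by lighter ones. They undergo
the reaction $A+A\to A$, for which only $\lambda$ is renormalized
\cite{peliti}.

(b) Terms linear in $s$ that do not contain $g$. These redefine $j$, which
is in any case fixed by analyticity. Its mean remains $F$, because the
coefficient of $s$ in Eq.~(\ref{lang}) is the mass balance.

(c) The term $sg$. It is removed by adding a multiple of $s$ to $g$, which
changes only $j$ and $r$.

(d) The terms $s^2$, $rs^2$ and $s^3$. These shift the critical point and
renormalize $r$ and $\sigma$.

All other terms, such as $s^2g$, $srg$, $s^2\xi$ and $s^2j$, have weight at
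least $7/2$.

\section{\label{appB} Roots of Eq.~(\ref{root})}

\subsection{Location of the roots}

Let $W(y)=\Gamma(y-1+a)/\Gamma(y-1-a)$, so that Eq.~(\ref{root}) reads
$W(y)=W(3)$, with $W(3)>0$. For $0<\nu<1$, the series for the beta function
gives
\be
B_\nu(x)\equiv\frac{\Gamma(x+\nu)}{\Gamma(x)}
=\frac1{\Gamma(1-\nu)}\sum_{n\geq0}\frac{\Gamma(n+\nu)}{\Gamma(\nu)\,n!}
\left(1-\frac{n+\nu}{x+n+\nu}\right).
\ee
Thus ${\rm Im}\,B_\nu$ has the sign of ${\rm Im}\,x$. On the real axis,
$B_\nu$ increases from $-\infty$ to $\infty$ between consecutive poles and
to the right of the largest pole. Put $x=y-1-a$.

For $\mu<1$, $W=B_\mu(x)$, with poles at $y=1-a-n$. All roots are real,
with one in each of the intervals just described. The root above $1-a$ is
$y=3$. The root in $(-a,1-a)$ exceeds $a$, because $W(a)=0$. The rest are
negative.

For $1<\mu<2$, $W=xB_{\mu-1}(x+1)$, and the equation becomes
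\be
B_{\mu-1}(x+1)-\frac{W(3)}x=0 .
\ee
The left side has the same properties as $B_\nu$, with an extra pole at
$y=1+a$. The root above $1+a$ is $y=3$. The left side is positive at $y=a$,
so the root in $(1-a,1+a)$ is less than $a$. It is also positive at $y=0$,
because $W(0)=-W(3)$. Hence the root in $(-a,1-a)$ is negative, as are all
the rest.

\subsection{The amplitude $k_1$ is not zero}

Suppose that the scaling solution for $q<q_c$ had $k_1=0$. Its expansion
about the critical solution would then contain only powers of
$X\propto s^{-3}$:
\be
\frac G{G_c}=\Phi(X)=1+\sum_{n\geq1}e_nX^n,\qquad
\frac K{K_c}=1-\sum_{n\geq1}\rho_ne_nX^n .
\ee
Here $e_1=1$, and $\rho_n=W(3)/W(3n)$ decreases from $\rho_1=1$. The product
of the two series must equal $1$, so for $n\geq2$
\be
(1-\rho_n)e_n=\sum_{k=1}^{n-1}\rho_ke_ke_{n-k}.
\ee
Comparison with the recursion for the Catalan numbers shows that $e_n$
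grows at most exponentially. Thus $\Phi$ is analytic near $X=0$.

Now $G$ is analytic for ${\rm Re}\,s>0$, and $s^{-3}$ maps this half plane
onto the whole punctured plane. Where the image overlaps itself, the two
determinations of $\Phi$ agree near $X=0$ and hence everywhere. So $\Phi$
is entire. But $G=O(s)$ at small $s$ when $q<q_c$, so $\Phi=O(s^a)$ tends
to zero as $X\to\infty$. Liouville's theorem gives $\Phi\equiv0$, which
contradicts $\Phi(0)=1$.

\section{\label{appC} A heuristic estimate for $d=1$ and $\mu=0$}

The argument of this appendix is not controlled, and no result above
depends on it. Count an empty site as a particle of zero mass, and let the
age of a particle be that of its oldest ancestor. Particles older than $t$
have density $n(t)\sim t^{-d/2}$. For small $d$, an old particle absorbs
particles of age $t$ at a rate $(n''/n)\,dt\simeq(d/2)\,dt/t^2$.

Suppose that these rare events are independent. The mass of a particle is
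then a random walk reflected at zero, with a slowly varying drift $v$ and
variance $\Sigma$ per unit time. At age $t$ it has mean
$\sqrt{2\Sigma t/\pi}+vt/2$ and second moment $\Sigma t$. Absorbing such
particles makes $\Sigma$ grow as $t^{d/2}$, and makes a perturbation of $v$
grow as $\tq\,t^{d/4}$. To first order in $d$, this gives
\be
\alpha=\frac12+\frac d4,\qquad \phi=1+\frac d2,\qquad \frac\theta\phi=1 .
\ee

By Eq.~(\ref{eps}), at $d=2$ the ratio $\theta/\phi$ equals $2$ with zero
slope, while $\phi$ equals $1$ with slope $3\sqrt3/(4\pi)$. The cubic
polynomials in $d$ that match the values and slopes at both ends give
$\theta/\phi=3/2$ and $\phi\approx1.02$ at $d=1$. The former corresponds to
$\tau_c=11/6$. Equation~(\ref{old0}) can therefore be numerically accurate
in one dimension although its slopes at $d=2$ are wrong.

\end{document}
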